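\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}{Claim}[theo]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Preserving $C^{(n)}$-extendible cardinals]{A short proof of the preservation of $C^{(n)}$-extendible cardinals under class forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E55. Secondary: 03E35, 03E40.}

\begin{abstract}
We give one short argument for the two main theorems of Bagaria and Poveda on the preservation of $C^{(n)}$-extendible cardinals by Easton support class iterations (Theorems \ref{suitable} and \ref{fitting}). It lifts an elementary embedding chosen so as to preserve a single instance of the forcing relation. The hypotheses of weak homogeneity and adequacy are not needed. A level-by-level preservation theorem for Vop\v{e}nka's Principle follows.
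\end{abstract}

\maketitle

\section{Introduction}

How much forcing a large cardinal can withstand depends strongly on the cardinal. Laver \cite{Lav} showed that a supercompact $\kappa$ can be prepared so as to survive all later $\kappa$-directed closed set forcing. An extendible cardinal, in contrast, is destroyed by every nontrivial set forcing with this much closure \cite{BHTU}. Iterations of length $\mathrm{ORD}$ behave better. Brooke-Taylor \cite{BT} proved that Vop\v{e}nka's Principle ($\VP$) survives definable Easton support iterations of increasingly directed closed posets. Tsaprounis \cite{Tsa} proved that the $C^{(n)}$-extendible cardinals of \cite{BCMR,Bag}, which stratify $\VP$, survive the canonical iteration for the GCH.

We write $C^{(n)}$ for the club class of those $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. It is $\Pi_n$-definable for $n\geq1$ \cite{Bag}. A cardinal $\delta$ is \emph{$\lambda$-$C^{(n)}$-extendible} if it is the critical point of an elementary $j\colon V_\lambda\to V_\theta$ with $\lambda<j(\delta)\in C^{(n)}$. It is \emph{$C^{(n)}$-extendible} if this holds for all $\lambda>\delta$.

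Bagaria and Poveda \cite{BP} obtained two general preservation theorems for these cardinals, one for \emph{suitable} iterations \cite[Theorem 5.4]{BP} and one for \emph{fitting} iterations \cite[Theorem 7.5]{BP}. Their proofs, and that of the non-homogeneous variant in \cite[\S9]{BP}, lift an embedding to a map $V_\lambda[G_\lambda]\to V_\theta[G_\theta]$. One then has to know that these models are rank initial segments of $V[G]$, and that certain ordinals of the ground model remain correct in $V[G]$. This accounts for the theory of adequate iterations and reflecting cardinals developed there.

We proceed in the opposite order. Start with any condition $p$, ordinal $\gamma$ and name $\tau$ such that
\[
p\Vdash\text{``}\gamma\in C^{(n)}\text{ and }\tau=V[\dot G]_\gamma\text{''}.
\]
Only then choose the embedding $j$, and choose it so that this one assertion also holds of $j(p)$, $j(\gamma)$ and $j(\tau)$. Below a master condition, $j$ embeds the value of $\tau$ into the value of $j(\tau)$. Both values are correct rank initial segments of the extension, because $p$ and $j(p)$ force them to be. There is no need to locate $\gamma$ in the ground model, to show that correctness is preserved, or to factor the iteration.

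The tools are known, and what is new is this way of combining them. Master conditions are due to Silver (see \cite{Cum}). Replacing homogeneity by the density of master conditions is Brooke-Taylor's idea \cite{BT}, used again in \cite[\S9]{BP}. His choice of embeddings that respect a class of names is the closest precedent for our choice of $j$. The reflection arguments in Lemma \ref{within} and Theorem \ref{suitable} are those behind the Magidor-style characterization of $C^{(n)}$-extendibility in \cite[\S2]{BP} and \cite{Bon}; see also \cite{Tsa}. Lemma \ref{complexity} is the usual quantifier count, as in \cite[Proposition 3.13]{BP}. All of these are proved below, and no result of \cite{BP} is used.

Section 2 isolates the large cardinal property that we need, and Section 3 contains two lemmas on forcing. Section 4 gives the preservation argument and deduces the theorem on suitable iterations. Section 5 treats fitting iterations. Throughout, definitions of classes are without parameters.

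\section{Extendibility within a class}

The following is a weak form of extendibility relative to a predicate (see \cite{SRK,Ham}). The embedding is asked to keep just one given point inside the class.

\begin{defi}
For a class $A$, let $E_A(\delta,\mu,a)$ assert that $\delta<\mu$, that $a\in V_\mu$, and that there is an elementary $j\colon V_\mu\to V_\theta$ with
\[
\crit(j)=\delta,\qquad j(\delta)>\mu,\qquad j(a)\in A.
\]
We call $\delta$ \emph{extendible within $A$} if $E_A(\delta,\mu,a)$ holds for all $\mu>\delta$ and all $a\in A\cap V_\mu$.
\end{defi}

Apart from the clause $j(a)\in A$, everything said here about $j$, $V_\mu$ and $V_\theta$ is $\Pi_1$. So if $n\geq1$ and $A$ is $\Sigma_{n+1}$, then $E_A$ is $\Sigma_{n+1}$. The same holds in a language with an extra predicate.

\begin{lemma}\label{within}
For $n\geq1$, a $C^{(n)}$-extendible cardinal $\delta$ is extendible within every $\Sigma_{n+1}$ class $A$.
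\end{lemma}

\begin{proof}
First, $\delta\in C^{(n+1)}$ (cf.\ \cite[Proposition 3.4]{Bag}). Indeed, $V_\delta\prec V_\nu$ for arbitrarily large $\nu\in C^{(n)}$, and a $\Sigma_{n+1}$ statement is true if and only if it holds in all large enough such $V_\nu$.

Given $\mu>\delta$ and $a\in A\cap V_\mu$, take $\lambda\in C^{(n+1)}$ above $\mu$ and an elementary $k\colon V_\lambda\to V_\eta$ with $\crit(k)=\delta$ and $\lambda<k(\delta)\in C^{(n)}$. Since $V_\lambda\models a\in A$, we have $V_\eta\models k(a)\in A$. So $k\res V_\mu$ witnesses $E_A(\delta,\mu,a)$ in $V_\eta$. From $V_\delta\prec_{\Sigma_{n+1}}V_\lambda$ we get $V_{k(\delta)}\prec_{\Sigma_{n+1}}V_\eta$, so $E_A(\delta,\mu,a)$ holds in $V_{k(\delta)}$. As $k(\delta)\in C^{(n)}$, this $\Sigma_{n+1}$ statement is true.
\end{proof}

\section{Two lemmas on class forcing iterations}

\begin{defi}[\cite{BP}]
Let $\PP$ be the direct limit of an Easton support iteration $\langle\PP_\xi,\dot\QQ_\xi:\xi\in\mathrm{ORD}\rangle$. It is \emph{suitable} if, for each $\lambda$, all iterands from some stage on are forced to be $\lambda$-directed closed. The class of those $\lambda$ for which this happens from stage $\lambda$ on is denoted by $C(\PP)$.
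\end{defi}

From now on $\PP$ is suitable. We omit trivial coordinates, so conditions are partial functions $p$ such that $\dom(p)\cap\rho$ is bounded in $\rho$ for every inaccessible $\rho$. The poset $\PP_\alpha$ consists of the conditions with domain contained in $\alpha$, and $G_\alpha=G\cap\PP_\alpha$. We have $p\leq q$ if and only if $p\res\xi\Vdash p(\xi)\leq q(\xi)$ for all $\xi$. As usual, every name for an element of $\dot\QQ_\xi$ is available as a coordinate, up to forced equality.

Let $\LL$ be the language of set theory with a predicate for $\PP$. The predicate stands for the iteration, and not merely for its class of conditions, so that the relation $x=\PP_\alpha$ (ordering included) is $\Sigma_1^{\LL}$.\footnote{The predicate is used in the same way in the proof of \cite[Corollary 3.12]{BP}.} Definability of $\PP$ means definability of this predicate.

We use two standard facts. First, a suitable iteration satisfies the forcing theorem, and $V[G]=\bigcup_\alpha V[G_\alpha]$ is a model of ZFC \cite{Fri,Rei}. Second, for set forcing, the relation of forcing a given $\Sigma_1$ (or $\Pi_1$) formula is $\Sigma_1$ (or $\Pi_1$), uniformly in the poset.

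\begin{lemma}\label{complexity}
If $k\geq0$ and $\varphi$ is a $\Pi_k$ formula of set theory, then the relation $p\Vdash_\PP\varphi(\vec\tau)$ is $\Sigma^{\LL}_{k+1}$.
\end{lemma}

\begin{proof}
Bounded formulas are absolute between $V[G_\alpha]$ and $V[G]$. So for $k=0$ the relation says that, for some $\alpha$, the $\vec\tau$ are $\PP_\alpha$-names, $p\in\PP_\alpha$, and $p\Vdash_{\PP_\alpha}\varphi(\vec\tau)$. This is $\Sigma^{\LL}_1$. For the inductive step, write a $\Pi_{k+1}$ formula as $\forall x\,\neg\psi$ with $\psi$ in $\Pi_k$. For a condition $p$ and names $\vec\tau$,
\begin{equation}\label{step}
p\Vdash\forall x\,\neg\psi(x,\vec\tau)\iff\neg\exists r\,\exists\sigma\,\bigl(r\leq p\ \wedge\ r\Vdash\psi(\sigma,\vec\tau)\bigr).
\end{equation}
The right-hand side is $\Pi^{\LL}_{k+1}$, hence $\Sigma^{\LL}_{k+2}$.
\end{proof}

\begin{lemma}\label{lift}
Let $\mu\in C^{(1)}$, and let $j\colon V_\mu\to V_\theta$ be elementary with $\crit(j)=\kappa$ and $j(\kappa)>\mu$. Suppose that $\kappa\leq\alpha<\mu$ and
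\begin{enumerate}
\item[(i)] $\PP_\alpha\in V_\mu$ and $j(\PP_\alpha)=\PP_{j(\alpha)}$;
\item[(ii)] $\dot\QQ_\xi$ is forced to be $|\PP_\alpha|^+$-directed closed for all $\xi\geq j(\kappa)$.
\end{enumerate}
Then every $p\in\PP_\alpha$ has an extension $p^*\leq j(p)$ with the following property. If $G\ni p^*$ is generic and $\tau\in V_\mu$ is a $\PP_\alpha$-name, then in $V[G]$ there is an elementary $j^*\colon\tau^G\to j(\tau)^G$ that agrees with $j$ on ordinals.
\end{lemma}

\begin{proof}
For $\beta<\kappa$, (i) gives $j(\PP_\beta)=\PP_\beta$, so $j$ fixes the rank of $\PP_\beta$. Since $j$ moves every ordinal in $[\kappa,\mu)$, it follows that $\PP_\beta\in V_\kappa$. As $\kappa$ is inaccessible, for each $r\in\PP_\alpha$ the restriction $r\res\kappa$ lies in such a $\PP_\beta$. Hence
\begin{equation}\label{low}
j(r)\res j(\kappa)=j(r\res\kappa)=r\res\kappa.
\end{equation}

Let $S=\bigcup_{r\in\PP_\alpha}\dom(j(r))\setminus j(\kappa)$. Since $|\PP_\alpha|<j(\kappa)$, the set $S$ is bounded below every inaccessible. For $\xi\in S$, let $q(\xi)$ be a $\PP_\xi$-name for a lower bound in $\dot\QQ_\xi$ of
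\[
D_\xi=\{j(r)(\xi)^{G_\xi}:r\in G_\alpha\}
\]
if there is one, and for the trivial condition otherwise. Then $q$ is a condition, and so is $r\cup q$ for every $r\in\PP_\alpha$, because $\alpha<j(\kappa)$.

\begin{claim}
$r\cup q\leq j(r)$ for all $r\in\PP_\alpha$.
\end{claim}

\begin{proof}[Proof of claim]
We show by induction on $\xi$, for all $r$ at once, that $(r\cup q)\res\xi\leq j(r)\res\xi$. For $\xi\leq j(\kappa)$ use \eqref{low}. Limit stages and coordinates outside $S$ need no argument. So suppose the statement holds at $\xi\in S$, and let $G_\xi$ be generic with $(r\cup q)\res\xi\in G_\xi$. If $s\in G_\alpha$, then $(s\cup q)\res\xi$, being the meet of $s$ and $q\res\xi$, is in $G_\xi$. Hence $j(s)\res\xi\in G_\xi$. As $j$ preserves order, so does the map $s\mapsto j(s)(\xi)^{G_\xi}$ on $G_\alpha$. Thus $D_\xi$ is directed, and by (ii), $q(\xi)^{G_\xi}$ is a lower bound for it. In particular $q(\xi)^{G_\xi}\leq j(r)(\xi)^{G_\xi}$.
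\end{proof}

Put $p^*=p\cup q$. If $p^*\in G$, then $j[G_\alpha]\subseteq G$ by the claim, and the usual lifting applies. Namely, set $j^*(\sigma^G)=j(\sigma)^G$ for the $\PP_\alpha$-names $\sigma\in V_\mu$ with $\sigma^G\in\tau^G$. If $\tau^G\models\varphi(\vec\sigma^{\,G})$, then some $r\in G_\alpha$ forces this over $\PP_\alpha$. That is a $\Sigma_1$ fact, so it holds in $V_\mu$, and its image under $j$ holds in $V_\theta$ and hence in $V$. Since $j(r)\in G$, we get $j(\tau)^G\models\varphi(j(\vec\sigma)^G)$. So $j^*$ is well defined and elementary. Check names show that it agrees with $j$ on ordinals.
\end{proof}

\section{Preservation under suitable iterations}

For $n\geq1$, let $A_n$ be the class of all tuples $\langle\alpha,\PP_\alpha,p,\gamma,\tau\rangle$ such that $p\in\PP_\alpha$, $\tau$ is a $\PP_\alpha$-name, and
\[
p\Vdash_\PP\text{``}\check\gamma\in C^{(n)}\text{ and }\tau=V_{\check\gamma}\text{''}.
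\]
Here $C^{(n)}$ and $V_\gamma$ are those of the extension. The quoted formula is $\Pi_n$, so $A_n$ is $\Sigma^{\LL}_{n+1}$ by Lemma \ref{complexity}.

\begin{prop}\label{core}
If $\delta$ is extendible within $A_n$, then $\PP$ forces that $\delta$ is $C^{(n)}$-extendible.
\end{prop}

\begin{proof}
Fix $\lambda>\delta$ and $p\in\PP$. We find an extension of $p$ forcing that $\delta$ is $\lambda$-$C^{(n)}$-extendible. After extending $p$, there are $\alpha>\gamma>\lambda$ and $\tau$ with
\[
a=\langle\alpha,\PP_\alpha,p,\gamma,\tau\rangle\in A_n.
\]
Take $\mu\in C^{(1)}$ so large that $a\in V_\mu$ and all iterands from stage $\mu$ on are forced to be $|\PP_\alpha|^+$-directed closed. Let $j$ witness $E_{A_n}(\delta,\mu,a)$. Since $j(a)\in A_n$, we have $j(\PP_\alpha)=\PP_{j(\alpha)}$, so Lemma \ref{lift} yields $p^*\leq p,j(p)$.

Let $G\ni p^*$ be generic and work in $V[G]$. As $p$ and $j(p)$ belong to $G$, both $\gamma$ and $j(\gamma)$ are in $C^{(n)}$, and the lemma gives an elementary embedding
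\[
j^*\colon V[G]_\gamma\to V[G]_{j(\gamma)}
\]
with $\crit(j^*)=\delta$ and $j^*(\delta)=j(\delta)>\gamma$.

It remains to see that $j(\delta)\in C^{(n)}$. Both models compute this $\Pi_n$ class correctly. For each $\beta<\delta$, the class meets the interval $(\beta,j(\delta))$, namely in $\gamma$. By elementarity it meets $(\beta,\delta)$. So $\delta$ is a limit point of $C^{(n)}$, and by elementarity so is $j(\delta)$. Hence $j(\delta)\in C^{(n)}$, and $j^*\res V[G]_\lambda$ is as required.
\end{proof}

We now recall the hypothesis of the first theorem of Bagaria and Poveda.

\begin{defi}[\cite{BP}]
A cardinal $\lambda$ is \emph{$\PP$-reflecting} if $\PP$ forces $V[\dot G]_\lambda=V_\lambda[\dot G_\lambda]$. It is \emph{$\PP$-$\Sigma_k$-reflecting} if in addition $V_\lambda$ is $\Sigma_k^{\LL}$-elementary in $V$ and $\PP_\lambda$ consists of the conditions in $V_\lambda$.

A cardinal $\delta$ is \emph{$\PP$-$\Sigma_k$-supercompact} if the $\PP$-$\Sigma_k$-reflecting cardinals form a proper class and the following holds for each such $\lambda>\delta$. Every element of $V_\lambda$ is in the range of an elementary embedding $V_{\bar\lambda}\to V_\lambda$ that sends its critical point to $\delta$, where $\bar\lambda<\delta$ is $\PP$-$\Sigma_k$-reflecting.
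\end{defi}

The next result is \cite[Theorem 5.4]{BP} without the assumptions of adequacy and weak homogeneity. Of the reflection properties of $\lambda$ and $\bar\lambda$, the proof uses only $\Sigma^{\LL}_{n+1}$-elementarity.

\begin{theo}\label{suitable}
Let $1\leq m\leq n$, and let $\PP$ be a $\Delta_{m+1}$-definable suitable iteration. If $\delta$ is $\PP$-$\Sigma_{n+1}$-supercompact, then $\PP$ forces that $\delta$ is $C^{(n)}$-extendible.
\end{theo}

\begin{proof}
By Proposition \ref{core} it suffices to verify $E_{A_n}(\delta,\mu,a)$ for $\mu>\delta$ and $a\in A_n\cap V_\mu$. Take $\PP$-$\Sigma_{n+1}$-reflecting cardinals $\bar\lambda<\delta$ and $\lambda>\mu$ and an elementary $k\colon V_{\bar\lambda}\to V_\lambda$ with
\[
\crit(k)=\bar\delta,\qquad k(\langle\bar\delta,\bar\mu,\bar a\rangle)=\langle\delta,\mu,a\rangle.
\]
The definition of $\PP$ is absolute to both models, so $k$ is $\LL$-elementary. Now $k\res V_{\bar\mu}$ witnesses $E_{A_n}(\bar\delta,\bar\mu,\bar a)$. This statement is $\Sigma^{\LL}_{n+1}$, so it holds in $V_{\bar\lambda}$. Hence $E_{A_n}(\delta,\mu,a)$ holds in $V_\lambda$, and therefore in $V$.
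\end{proof}

Let $\VP(\mathbf{\Pi}_{n+1})$ be Vop\v{e}nka's Principle for classes that are $\Pi_{n+1}$-definable with parameters. For $n\geq1$ it is equivalent to the existence of a proper class of $C^{(n)}$-extendible cardinals \cite{Bag}. The following contains \cite[Corollary 5.13 and Theorem 9.6]{BP}.

\begin{cor}
Let $m,n\geq1$, and let $\PP$ be a $\Delta_{m+1}$-definable suitable iteration. Then every $C^{(m+n)}$-extendible cardinal is forced to be $C^{(n)}$-extendible. In particular, if $\VP(\mathbf{\Pi}_{m+n+1})$ holds, then $\PP$ forces $\VP(\mathbf{\Pi}_{n+1})$.
\end{cor}

\begin{proof}
Bounded formulas of $\LL$ define $\Delta_{m+1}$ relations, so $A_n$ is $\Sigma_{m+n+1}$. Apply Lemma \ref{within} and Proposition \ref{core}.
\end{proof}

\begin{remark}
Proposition \ref{core} does not need $\PP$ to be definable, provided that Separation and Replacement hold for $\LL$. Together with the proof of Lemma \ref{within}, read in the language $\LL$, it also gives the first assertion of \cite[Theorem 9.5]{BP}.
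\end{remark}

\section{Preservation under fitting iterations}

An iteration is \emph{fitting} \cite[Definition 7.1]{BP} if it is suitable, $\Delta_2$-definable and weakly homogeneous, and some $\Delta_2$-definable class of regular $\PP$-reflecting cardinals $\kappa$ with $\PP_\kappa=\PP\cap V_\kappa$ meets every club class that is $\Sigma_2$ with parameters. We need less than this to remove the predicate from Lemma \ref{complexity}.

\begin{lemma}\label{complexity2}
Suppose that $\PP$ is $\Delta_2$-definable and that $K$ is a $\Sigma_2$-definable proper class of $\PP$-reflecting cardinals. If $k\geq1$ and $\varphi$ is $\Pi_k$, then the relation $p\Vdash_\PP\varphi(\vec\tau)$ is $\Sigma_{k+1}$.
\end{lemma}

\begin{proof}
By \eqref{step} it is enough to treat $k=1$. Let $\kappa\in K$ be uncountable, and let $\vec x\in V[G]_\beta$ with $\omega\leq\beta<\kappa$. If $\varphi(\vec x)$ fails in $V[G]$, then by L\"owenheim--Skolem it fails in a transitive set $M$ of the same size as $V[G]_\beta$. This $M$ is the collapse of a relation on $V[G]_\beta$, and that relation lies in $V[G]_\kappa\subseteq V[G_\kappa]$. So $M\in V[G_\kappa]$. Thus $\varphi(\vec x)$ is absolute between $V[G_\kappa]$ and $V[G]$.

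It follows that $p\Vdash_\PP\varphi(\vec\tau)$ if and only if, for some uncountable $\kappa\in K$, the $\vec\tau$ are $\PP_\kappa$-names of rank below $\kappa$, $p\in\PP_\kappa$, and $p\Vdash_{\PP_\kappa}\varphi(\vec\tau)$. This is $\Sigma_2$.
\end{proof}

The following theorem contains \cite[Theorem 7.5]{BP}. There $\PP$ is fitting, all supercompact cardinals are assumed to lie in $C(\PP)$, and ``$C^{(0)}$-extendible'' means supercompact.

\begin{theo}\label{fitting}
Let $\PP$ be a $\Delta_2$-definable suitable iteration with a $\Sigma_2$-definable proper class of $\PP$-reflecting cardinals. Then $\PP$ preserves
\begin{enumerate}
\item every $C^{(n)}$-extendible cardinal, for each $n\geq1$;
\item every supercompact cardinal in $C(\PP)$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Lemma \ref{complexity2} the class $A_n$ is $\Sigma_{n+1}$. Apply Lemma \ref{within} and Proposition \ref{core}.

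(2) Let $B$ be the class of all tuples $\langle\alpha,\PP_\alpha,p,\tau,\kappa,\lambda\rangle$ such that $\kappa\leq\lambda<\alpha$, $p\in\PP_\alpha$, $\tau$ is a $\PP_\alpha$-name, and $p$ forces
\[
\text{``}\tau=V_{\lambda+\omega}\text{ and }\tau\models\text{there is no normal fine measure on }\mathcal P_\kappa(\lambda)\text{''}.
\]
This formula is $\Pi_1$, so $B$ is $\Sigma_2$ by Lemma \ref{complexity2}. Suppose that $\delta\in C(\PP)$ is supercompact but is not forced to remain so. Then $B$ contains some $b=\langle\alpha,\PP_\alpha,p,\tau,\delta,\lambda\rangle$. Take $\mu\in C^{(2)}$ with $b\in V_\mu$.

By Magidor's argument \cite{Mag}, there are $\bar\mu\in C^{(1)}\cap\delta$ and an elementary $j\colon V_{\bar\mu}\to V_\mu$ that sends its critical point $\bar\delta$ to $\delta$ and some $\bar b$ to $b$. (If $i\colon V\to M$ is a $\mu$-supercompactness embedding for $\delta$, then $i\res V_\mu$ witnesses this in $M$ for $i(\delta)$, $i(\mu)$ and $i(b)$.) As $V_\mu\models b\in B$, we have $V_{\bar\mu}\models\bar b\in B$. Since $\bar\mu\in C^{(1)}$, it follows that
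\[
\bar b=\langle\bar\alpha,\PP_{\bar\alpha},\bar p,\bar\tau,\bar\delta,\bar\lambda\rangle\in B.
\]
Lemma \ref{lift} applies to $j$ and $\bar\alpha$, because $j(\PP_{\bar\alpha})=\PP_\alpha$ and $|\PP_{\bar\alpha}|<\delta\in C(\PP)$. So some common extension of $\bar p$ and $p$ forces that there is an elementary $j^*\colon V[G]_{\bar\lambda+\omega}\to V[G]_{\lambda+\omega}$ with $\crit(j^*)=\bar\delta$ and $j^*(\bar\delta)>\bar\lambda$. Then
\[
\{X\subseteq\mathcal P_{\bar\delta}(\bar\lambda):j^*[\bar\lambda]\in j^*(X)\}
\]
is a normal fine measure in $V[G]$, contrary to what $\bar p$ forces.
\end{proof}

\end{document}
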